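\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\title{Double hypersurfaces of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every smooth Fano double cover of a hypersurface that has index one and dimension at least $4$ is birationally superrigid. The bound on the dimension is sharp. The same holds for index one cyclic covers of any degree $k$ whose branch divisor is cut out by a form of degree at least $2k$. In dimension at least $5$, every rational fibration of such a double cover over a base of dimension at least $2$ has general fiber of general type.
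\end{abstract}

\maketitle

\section{Introduction.}

Let $V\subset\PP^n$ be a smooth hypersurface\footnote{We work over $\mathbb{C}$.} of degree $d$, and let $\psi:X\to V$ be a double cover with smooth branch divisor $R\in|\OO_V(2r)|$, where $r\geqslant1$. Then
$$
-K_X\sim\psi^*\OO_V(n+1-d-r).
$$
We are concerned with the case $d+r=n$, when $X$ is a Fano variety of index one. The following is known.

\begin{theorem}\label{theorem:known}
Suppose that $d+r=n\geqslant5$. Then $X$ is birationally superrigid\,\footnote{That is, every birational map from $X$ to a Mori fiber space is an isomorphism. In particular, $X$ is nonrational and $\mathrm{Bir}(X)=\mathrm{Aut}(X)$.} in each of these cases:
\begin{itemize}
\item $d\leqslant2$, or $X$ is general (Pukhlikov \cite{Pu89}, \cite{Pu00});
\item $d\in\{3,4\}$ and $n\geqslant8$ (Cheltsov \cite{Ch06}, see also \cite{Pu08});
\item $r=1$ and $n\geqslant13$ (Zhuang \cite{Zh20}).
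\end{itemize}
\end{theorem}

Multiplicity bounds that adapt the method of \cite{Zh20} to weighted complete intersections of large dimension are given in \cite{Zh19}. Singular double hypersurfaces are studied in \cite{Jo16} and \cite{EP18}, under regularity conditions when $d\geqslant 3$. Pukhlikov predicted in \cite{Pu03} that smoothness alone is enough for superrigidity. Our main result confirms this for double hypersurfaces.

\begin{theorem}\label{theorem:main}
If $d+r=n\geqslant5$, then $X$ is birationally superrigid.
\end{theorem}

The bound on $n$ cannot be lowered, since $X$ is not birationally superrigid for $n=4$ and $d=3$ (see \cite{IP96}).

\begin{example}
Let $r\geqslant2$, $d=2r\pm1$ and $n=d+r$. The equations
$$
\sum_{i=0}^{n}x_i^{d}=y^2-\sum_{i=0}^{n}x_i^{2r}=0
$$
define a smooth subvariety of $\PP(1^{n+1},r)$. Indeed, all nonzero coordinates of a singular point of $R$ would be equal, which the first equation forbids. So this variety is birationally superrigid. The first member of the series is a double cubic fourfold.
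\end{example}

We extend Theorem~\ref{theorem:main} in two directions. First, the cover may have any degree and need not be Galois.

\begin{theorem}\label{theorem:covers}
Let $f=0$ be the equation of $V$, and let $X\subset\PP(1^{n+1},r)$ be a smooth variety given by
\begin{equation}\label{equation:cover}
f(x)=y^k+g_1(x)y^{k-1}+\cdots+g_k(x)=0,
\end{equation}
where $\deg g_i=ir$. If $k\geqslant2$, $r\geqslant2$ and $d+(k-1)r=n\geqslant5$, then $X$ is birationally superrigid.
\end{theorem}

General cyclic covers were treated in \cite{Pu04}. For $r=1$ the equations \eqref{equation:cover} define an ordinary complete intersection, and we consider it only when $k=2$. Second, we can exclude many more fibrations than the uniruled ones.

\begin{theorem}\label{theorem:fibrations}
Let $X$ be a double cover as in Theorem~\ref{theorem:main} with $n\geqslant6$. Let $X\dashrightarrow T$ be a dominant rational map with irreducible general fiber, where $2\leqslant\dim T<\dim X$. Then the general fiber is of general type. In particular, $X$ is not birational to an elliptic fibration or to a fibration into K3 surfaces.
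\end{theorem}

The pencils in $|-K_X|$ show that the condition $\dim T\geqslant2$ is needed. So is $n\geqslant6$: if a cubic fourfold $V$ contains a plane, then the projection from this plane fibers a general double cover of $V$ with $r=2$ into K3 surfaces.

We use the projection method of Pukhlikov \cite{Pu02} and de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM03} for small $n$, and the method of Zhuang \cite{Zh20} for large $n$. The estimates of Sections~\ref{section:inequality} and~\ref{section:projections} make the two ranges meet. What is left is to exclude curves as maximal centers on three families, which is done in Section~\ref{section:curves}.

\section{Preliminaries.}

The multiplicity of a cycle is defined by linearity from the Samuel multiplicities of its components. For effective cycles it is upper semicontinuous. If $g:T\to T'$ is a finite surjective morphism of varieties and $y\in T'$, then
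\begin{equation}\label{equation:push}
\mult_y(g_*[T])=\sum_{g(x)=y}e(\mathfrak{m}_y\OO_{T,x})\geqslant\sum_{g(x)=y}\mult_xT
\end{equation}
by \cite[Example~4.3.6]{Fu98}. The next fact is standard (cf.\ \cite{dFEM03}).

\begin{lemma}\label{lemma:hyperplane}
Let $T$ be an effective cycle of dimension $q\geqslant1$ in a projective space, and let $H$ be a general hyperplane through a given point $o$. Then $\mult_x(T\cdot H)=\mult_xT$ for every $x\in H$.
\end{lemma}

\begin{proof}
By \cite[Corollary~12.4]{Fu98} it suffices that $H$ contain no component of the embedded tangent cone at $x$. This is clear for $x=o$, and it follows from Bertini's theorem at the other smooth points of the support. Containing such a component imposes at least $q$ conditions on hyperplanes through $o$, while the singular locus has dimension less than $q$.
\end{proof}

We write $A(E)$ for the log discrepancy of a divisor $E$ over a smooth variety $Y$, and $\lct_p(Y,B)$ for the log canonical threshold at $p$ of a subscheme or an effective $\QQ$-divisor $B$. We refer to \cite{La04} for inversion of adjunction, multiplier ideals and Nadel vanishing. A linear system is called mobile if it has no fixed components. The next two results can be found in \cite{Co00}; the second is Theorem~3.1 there.

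\begin{theorem}\label{theorem:NF}
Let $X$ be a smooth Fano variety with $\mathrm{Pic}(X)=\mathbb{Z}K_X$. If $(X,\frac1m\MM)$ is canonical for every mobile linear system $\MM\subset|-mK_X|$, then $X$ is birationally superrigid.
\end{theorem}

\begin{theorem}\label{theorem:Corti}
Let $p\in S$ be a smooth surface germ, $\Gamma$ a smooth curve through $p$, and $B$ a zero-dimensional subscheme given by two equations. If $(S,cB+(1-a)\Gamma)$ is not log canonical at $p$, where $c>0$ and $a\geqslant0$ are rational, then $c^2\,\mathrm{length}_p(B)>4a$.
\end{theorem}

The following is the two-dimensional case of the main result of \cite{DP14}.

\begin{theorem}\label{theorem:DP}
Let $p\in B\subset S$ be as in Theorem~\ref{theorem:Corti}, let $e_1$ be the order of the ideal of $B$ at $p$, and let $e_2=\mathrm{length}_p(B)$. Then
$$
\lct_p(S,B)\geqslant\frac{1}{e_1}+\frac{e_1}{e_2}\geqslant\frac{2}{\sqrt{e_2}}.
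$$
\end{theorem}

We use inversion of adjunction in the following usual form.

\begin{lemma}\label{lemma:restriction}
Let $B$ be a subscheme of a smooth variety $X$, and let $E$ be an exceptional divisor over $X$ with center $C$ such that $A(E)-c\ord_E(B)\leqslant1$. There is a dense open subset $C^\circ\subset C$, depending only on $E$, with the following property. If $p\in C^\circ$ and $Y\not\subset B$ is a smooth germ through $p$ of codimension greater than $\dim C$, then $\lct_p(Y,B\cap Y)\leqslant c$. If the first inequality is strict, so is the second.
\end{lemma}

\begin{proof}
Realize $E$ on a smooth model and blow up a component of the fiber of $E\to C$ over a general point $p$. We get a divisor $E'$ with center $p$ such that $A(E')-c'\ord_{E'}(B)<1+\dim C$ for all $c'>c$. Write $Y$ as a transversal intersection of smooth divisors $T_i$. Then $(X,c'B+\sum T_i)$ is not log canonical at $p$. By inversion of adjunction, neither is $(Y,c'(B\cap Y))$. For the last assertion, decrease $c$ slightly.
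\end{proof}

The next result is \cite[Theorem~1.1]{dFEM03}. It is stated there for smooth proper morphisms, so we recall the argument in the form we need.

\begin{theorem}\label{theorem:projection}
Let $g:Y\to U$ be a morphism from a Cohen--Macaulay scheme of pure dimension $\dim U+1$ to a smooth variety. Let $B\subset Y$ be a local complete intersection of codimension $2$ that is finite over $U$. If $g$ is smooth at $p\in B$, then
$$
\lct_{g(p)}(U,g_*[B])\leqslant\tfrac14\lct_p(Y,B)^2.
$$
\end{theorem}

\begin{proof}
Take a rational $c>\lct_p(Y,B)$ and a divisor $E$ over $Y$ whose center contains $p$, with $A(E)<c\ord_E(B)$. The restriction of $\ord_E$ to $\mathbb{C}(U)$ is a positive multiple of $\ord_G$ for a prime divisor $G$ on a smooth model $\gamma:U'\to U$. Let $g':Y'\to U'$ and $B'$ be obtained by base change. The scheme $B'$ is finite over a proper closed subset of $U'$, so $\dim B'=\dim B$. As $B$ is Cohen--Macaulay, we get $\gamma^*g_*[B]=g'_*[B']$ by \cite[Theorem~6.2, Proposition~7.1]{Fu98}.

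The center $\Gamma$ of $E$ on $Y'$ lies in $B'$ and dominates $G$, so it is a component of $B'$. At its generic point $g'$ is smooth, and the pair $(Y',cB'+(1-A(G))g'^*G)$ is not log canonical. By Theorem~\ref{theorem:Corti}, applied on a transversal surface, the coefficient of $\Gamma$ in $[B']$ exceeds $4A(G)/c^2$. Hence so does $\ord_G(g_*[B])$.
\end{proof}

The following is contained in Theorems~3.4, 3.5 and Corollary~3.6 of \cite{dFEM03}.

\begin{theorem}\label{theorem:cone}
Let $\Delta\neq0$ be an effective $\QQ$-divisor on a projective space, let $c$ be its log canonical threshold, and let $j$ be the codimension of the non-klt locus of $c\Delta$. Then $j\leqslant c\deg\Delta$. If equality holds, then this locus is a linear subspace and $\Delta$ is a cone with this vertex.
\end{theorem}

\section{Main multiplicity inequality.}\label{section:inequality}

Let $W\subset\PP^{N+2}$ be a smooth complete intersection of hypersurfaces of degrees $a+1$ and $b+1$, where $N\geqslant4$, $0\leqslant a\leqslant b$ and $b\geqslant1$. Let $H$ be its hyperplane class. Let $Z$ be an effective $\QQ$-cycle on $W$ of codimension $c$ that is numerically equivalent to $\lambda H^c$, where $\lambda>0$. Let $S\subset W$ be an irreducible subvariety of dimension $s$, and put $\mu=\mult_SZ$.

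\begin{theorem}\label{theorem:multiplicity}
The following assertions hold.
\begin{enumerate}
\item[(i)] If $c=1$ and $s=2$, then $\mu\leqslant\lambda$.
\item[(ii)] If $c=2$ and $s=2$, then
$$
\mu\leqslant\lambda\Big(1+\frac{ab(a+b)}{a^2+ab+b^2}\Big).
$$
In particular, $\mu\leqslant\lambda$ for $a=0$, and $\mu<2\lambda$ for $a=1$.
\item[(iii)] If $c=2$ and $s=3$, then $\mu\leqslant\lambda$ for $a\ne1$, and $\mu<\lambda(1+1/b)$ for $a=1$.
\end{enumerate}
\end{theorem}

Assertion (i) is due to Cheltsov \cite{Ch03}, and the case $a=0$ goes back to \cite{Pu02} and \cite{dFEM03}. For $c=2$ and $s\geqslant4$ the inequality $\mu\leqslant\lambda$ is due to Suzuki \cite{Su17}. Our proof uses the degrees of the St\"uckrad--Vogel cycle of $S$ and $Z$, defined through the ruled join (see \cite{vG91} and \cite[Example~8.4.5]{Fu98}).

Put $D=s+\dim Z$. Thus $D=N+1$ in (i) and (iii), and $D=N$ in (ii). The constructions below are applied to the components of $Z$ and extended linearly. Let $J\subset\PP^{2N+5}$ be the ruled join, which consists of the points $(x:y)$ with $x$ and $y$ in the affine cones over $S$ and $Z$. It has dimension $D+1$ and degree $\deg S\cdot\deg Z$.

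Blow up the linear subspace $L=\{x=y\}\cong\PP^{N+2}$. The exceptional divisor is $E=L\times\PP^{N+2}$, with coordinates $u=x-y$ on the second factor. The pull back $h$ of the hyperplane class and the class $\ell=h-E$ are free. Let $\tilde J$ be the proper transform of $J$, let $\Theta=E\cdot\tilde J$, and put
$$
v_{-1}=\frac{\ell^{D+1}\cdot\tilde J}{\deg S},\qquad v_i=\frac{h^i\ell^{D-i}\cdot\Theta}{\deg S}\quad(0\leqslant i\leqslant D).
$$
These numbers are non-negative, and $v_i=0$ for $i>s$, because $\Theta$ lies over $S\cap Z$. Moreover,
\begin{equation}\label{equation:total}
v_{-1}+v_0+\cdots+v_s=\lambda(a+1)(b+1),\qquad v_s=\mu.
\end{equation}
The first equality follows from $h^{D+1}=\ell^{D+1}+E\sum h^i\ell^{D-i}$. For the second, note that near $L$ the map $(x:y)\mapsto([x],[y])$ makes $J$ a $\mathbb{G}_m$-bundle over $S\times Z$, and the scheme $J\cap L$ is a section of this bundle over the diagonal subscheme $S\cap Z$. The number $v_s$ is the coefficient of $S$ in the Segre class $s(J\cap L,J)$. So it is the Samuel multiplicity of the ideal of the diagonal in $S\times Z$ at the generic point of $S$, which is $\mult_SZ$.

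Define $\kappa_i$ and $\theta_i$ by
$$
\sum_{i\geqslant0}\kappa_it^i=\frac1{(1+at)(1+bt)},\qquad\theta_i=\kappa_0+\cdots+\kappa_i.
$$

\begin{lemma}\label{lemma:relations}
We have $\sum_{i\geqslant0}\theta_iv_{i+D-N}=\lambda$. If $D=N+1$, then $\sum_{i\geqslant0}\kappa_iv_i=0$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the kernel of the Jacobian map $\OO_W^{N+3}\to\OO_W(a)\oplus\OO_W(b)$. It is a bundle of rank $N+1$ with $c_i(\mathcal K)=\kappa_iH^i$. The Euler sequence
$$
0\to\OO_W(-1)\to\mathcal K\to T_W(-1)\to0
$$
gives $c_i(T_W(-1))=\theta_iH^i$. Let $\mathcal C\subset T_W$ be the normal cone of $S\cap Z$ in $S\times Z$. By the above description of $J$ near $L$, the normal cone of $J\cap L$ in $J$ is the preimage $\mathcal C'\subset\mathcal K(1)$ of $\mathcal C$. Hence $\Theta=[\PP(\mathcal C')]$ is a cycle on the bundle of lines $\PP(\mathcal K)\subset E$. The relation $\sum\kappa_ih^i\ell^{N+1-i}=0$ in the Chow ring of $\PP(\mathcal K)$ gives the second assertion.

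Let $\sigma\subset\PP(\mathcal K)$ be the section given by $\OO_W(-1)$. It is the zero scheme of the natural section of $T_W(-1)\otimes\OO(\ell)$, so its class is $\sum\theta_ih^i\ell^{N-i}$. Its normal bundle is $T_W$, and the normal cone of $\sigma\cap\PP(\mathcal C')$ in $\PP(\mathcal C')$ is $\mathcal C$. By the definition of the intersection product, $\sigma\cdot\Theta$ is therefore the product $S\cdot Z$ taken on $W\cong\sigma$. Since $H^{D-N}\cdot S\cdot Z=\lambda\deg S$, the first assertion follows.
\end{proof}

\begin{corollary}\label{corollary:factorization}
Suppose that $D=N+1$, and put $P(t)=\sum_{i\geqslant-1}v_it^{i+1}$. Then $P(t)=(t+a)(t+b)U(t)$ for a polynomial $U$ with $U(1)=\lambda$.
\end{corollary}

\begin{proof}
Let $U$ be the polynomial part of
$$
\frac{P(t)}{(t+a)(t+b)}=\sum_{i\geqslant0,\ l\geqslant-1}\kappa_iv_lt^{l-i-1}.
$$
Lemma~\ref{lemma:relations} says that $U(1)=\lambda$ and that the coefficient of $t^{-1}$ vanishes. So $P-(t+a)(t+b)U$ is a constant. Its value at $t=1$ is zero by \eqref{equation:total}.
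\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:multiplicity}]
(i) We have $U=\mu t+u_0$. As $P$ has non-negative coefficients, $u_0\geqslant0$. Thus $\mu\leqslant U(1)=\lambda$.

(ii) Here $\kappa_2=a^2+ab+b^2$, and Lemma~\ref{lemma:relations} reads
$$
v_0+(1-a-b)v_1+(1-a-b+\kappa_2)v_2=\lambda.
$$
Add to this the inequality $v_0+v_1+v_2\leqslant\lambda(a+1)(b+1)$ multiplied by $a+b-1\geqslant0$. The result is $(a+b)v_0+\kappa_2\mu\leqslant\lambda(\kappa_2+ab(a+b))$.

(iii) By (ii) we may assume that $a\geqslant1$. We have $U=\mu t^2+u_1t+u_0$ and $\lambda=\mu+u_1+u_0$. The three lowest coefficients of $P$ give
$$
u_0\geqslant0,\qquad abu_1+(a+b)u_0\geqslant0,\qquad ab\mu+(a+b)u_1+u_0\geqslant0.
$$
If $a\geqslant2$, then $ab\geqslant a+b$, so $u_1+u_0\geqslant0$. If $a=1$, add $b$ times the second inequality to the third. We get $b\mu+(b^2+b+1)(\lambda-\mu)\geqslant0$, so that $\mu\leqslant\lambda\big(1+b/(b^2+1)\big)$.
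\end{proof}

\section{General projections.}\label{section:projections}

\begin{proposition}\label{proposition:generic}
Let $T$ be an effective $\QQ$-cycle of dimension $q$ in $\PP^M$, where $M\geqslant q+2$, and let $1\leqslant j\leqslant\min(3,q)$. Suppose that outside a closed subset of dimension at most $q-j$ we have
$$
\mult_xT<1\ \text{ if }j\leqslant2,\qquad\mult_xT<\tfrac13\ \text{ if }j=3.
$$
Let $\pi:\PP^M\dashrightarrow\PP^{q+1}$ be a general linear projection. Then $(\PP^{q+1},\pi_*T)$ is klt outside a subset of codimension greater than $j$.
\end{proposition}

Divide the support $|T|$ into smooth irreducible locally closed strata, so that its singular locus and the given closed subset of $|T|$ are unions of strata. Let $\mathbb G$ be the Grassmannian of linear subspaces $\Pi\subset\PP^M$ of codimension $q+1$. The center $\Lambda$ of $\pi$ is disjoint from $|T|$, and we identify $\PP^{q+1}$ with $\{\Pi\supset\Lambda\}\subset\mathbb G$. Every such $\Pi$ meets $|T|$ in a finite set. For $x\in\Pi\cap|T|$, let $U_x$ be the space of linear forms that vanish on $\Pi$ and on the embedded tangent space at $x$ of the stratum containing $x$.

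The following lemma is a version of an inequality of Mather \cite{Ma73}.

\begin{lemma}\label{lemma:Mather}
For $\Pi\in\PP^{q+1}$ outside a subset of codimension greater than $j$, the sum $\sum_xU_x$ is direct and has dimension at most $j$.
\end{lemma}

\begin{proof}
Divide the set of those $\Pi\in\mathbb G$ that meet $|T|$ in a finite set into finitely many smooth locally closed pieces, so that over each piece the points of $\Pi$ in each stratum form a finite \'etale cover. By Kleiman's theorem, $\PP^{q+1}$ is transversal to all the pieces. So we may assume that $\Pi$ lies in a piece $\mathcal F$ of codimension at most $j$.

Denote affine cones by hats. The cotangent space of $\mathbb G$ at $\Pi$ is $\hat\Pi\otimes\hat\Pi^\perp$. Let $\mathcal N$ be the conormal space of $\mathcal F$. When $\Pi$ moves in $\mathcal F$, each point $x$ moves in its stratum. Hence $\mathcal N$ contains $\mathcal N'=\sum_xx\otimes U_x$. The conormal space of $\PP^{q+1}$ is $\hat\Lambda\otimes\hat\Pi^\perp$, which is the kernel of the contraction with the equation $\xi\in\hat\Pi^*$ of $\hat\Lambda$. Since $\xi(x)\ne0$, transversality shows that this contraction is an isomorphism $\mathcal N'\to\sum U_x$. So $\dim\sum U_x\leqslant j$.

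Compose the inverse isomorphism with the contraction with a general $\xi'\in\hat\Pi^*$. We get an operator on $\sum U_x$ that acts on $U_x$ as the scalar $\xi'(x)/\xi(x)$. These scalars are distinct, so the sum is direct.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:generic}]
We may assume that $\Pi$ is as in Lemma~\ref{lemma:Mather}. By Kleiman's theorem we may also discard any fixed subset of $\mathbb G$ of codimension greater than $j$.

Meeting a stratum of dimension $s$ is a condition of codimension at least $q+1-s$. So we may assume that the multiplicity bound holds at all points of $\Pi\cap|T|$. Containing a ruling of the tangent cone of $|T|$ at some point of this stratum is a condition of codimension at least
$$
2(q+1)-(s+q-1)=q+3-s.
$$
So we may assume that every point $x\in\Pi\cap|T|$ is of one of two kinds.
\begin{itemize}
\item The space $\Pi$ meets the tangent cone at $x$ only in $x$. Then $x$ contributes $\mult_xT$ to $\mult_\Pi(\pi_*T)$ in \eqref{equation:push}. Also $\dim U_x\geqslant q+1-s\geqslant1$, where $s$ is the dimension of the stratum of $x$.
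\item We have $j=3$, the point $x$ lies in a stratum of dimension $q$, and $\Pi$ contains a line $l$ tangent to it at $x$. Then $\dim U_x\geqslant2$.
\end{itemize}

In the second case the triples $(x,l,\Pi)$ form an irreducible variety of dimension $\dim\mathbb G-3$, so we may assume that our triple is general. The component of $T$ through $x$ is not linear, since $l\not\subset|T|$. So its second fundamental form is nonzero on $l$. As $\Pi$ is general among the spaces containing $l$, it meets the tangent space only in $l$, and its image in the normal space, which has codimension $2$, does not contain the value of that form. Thus $\Pi\cap|T|$ has length $2$ at $x$, and $x$ contributes $2\mult_xT$.

For $j=3$ we get $\mult_\Pi(\pi_*T)\leqslant\sum_x\dim U_x\cdot\mult_xT<1$, so the pair is klt at $\Pi$. For $j\leqslant2$ the multiplicity is again less than $1$ if $\Pi\cap|T|$ has at most one point. Otherwise it consists of two smooth points of $|T|$, at which $\pi$ is an immersion. The two branches of $\pi_*T$ have distinct conormal lines $U_x$, so they cross normally. Their coefficients are less than $1$, and the pair is klt at $\Pi$.
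\end{proof}

\section{Birational superrigidity.}\label{section:rigidity}

Let $X$ be a smooth variety given by \eqref{equation:cover}, with $d+(k-1)r=n\geqslant5$ and $k\geqslant 2$. Suppose that $k=2$ or $r\geqslant2$. This includes all varieties in Theorems~\ref{theorem:main}, \ref{theorem:covers} and~\ref{theorem:fibrations}. Let $\psi:X\to V$ be the projection, and put
$$
N=\dim X=n-1,\qquad H=-K_X=\psi^*\OO_V(1),\qquad\delta=H^N=kd.
$$
Then $\mathrm{Pic}(X)=\mathbb ZH$ by \cite{Mo75}. If $r\geqslant2$, put $\varphi=\psi:X\to\PP^n$. If $r=1$, let $\varphi$ be the embedding of $X$ in $\PP^{N+2}$ as an intersection of a quadric and a hypersurface of degree $d=N$. In both cases $\varphi$ is finite, its image is smooth, and the kernel of its differential has dimension at most $1$ everywhere.

\begin{proposition}\label{proposition:main}
There is no mobile linear system $\MM\subset|mH|$ with either of the following properties:
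\begin{enumerate}
\item[(A)] the pair $(X,\frac1m\MM)$ is not canonical;
\item[(B)] $k=2$, $N\geqslant5$, the pair $(X,\frac1m\MM)$ is not terminal, and $\MM$ is not composed of a pencil.
\end{enumerate}
\end{proposition}

Theorems~\ref{theorem:main} and~\ref{theorem:covers} follow from case (A) and Theorem~\ref{theorem:NF}. Theorem~\ref{theorem:fibrations} follows from case (B) by the argument that Cheltsov uses for elliptic fibrations (cf.\ \cite{Ch03}). Namely, take $T$ projective and resolve the map $X\dashrightarrow T$ by $g:U\to X$, with $U$ smooth. Let $\MM_U$ be the pull back of a very ample linear system on $T$, and let $\MM\subset|mH|$ be its image on $X$. Then $(X,\frac1m\MM)$ is terminal. So for small rational $\epsilon>0$ the class $K_U+(\frac1m+\epsilon)\MM_U$ is the sum of $\epsilon m\,g^*H$ and an effective class. Hence it is big, and so is its restriction to a general fiber of $U\to T$, which is the canonical class of this fiber.

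In the rest of the paper we assume that $\MM$ satisfies (A) or (B), and look for a contradiction. There is an exceptional divisor $E$ over $X$ with $A(E)-\frac1m\ord_E(\MM)\leqslant1$, the inequality being strict in case (A). Let $C$ be its center, let $C^\circ$ be as in Lemma~\ref{lemma:restriction}, and fix $p\in C^\circ$. Then take general divisors $D_1,D_2\in\MM$ and put
$$
B=D_1\cap D_2,\qquad Z=\frac1{m^2}[B],\qquad\bar Z=\varphi_*Z.
$$
Thus $Z\equiv H^2$ and $\deg\bar Z=\delta$. In case (B) we may assume that $B$ is not contained in any given proper closed subset of $X$.

\begin{lemma}\label{lemma:bounds}
The following assertions hold:
\begin{enumerate}
\item[(i)] $\mult_xD_i\leqslant m$ outside a subset of dimension at most $1$;
\item[(ii)] $\mult_x\bar Z\leqslant k$ outside a subset of dimension at most $1$;
\item[(iii)] $\mult_xZ<N/(N-1)$ outside a subset of dimension at most $2$;
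\item[(iv)] if $N\geqslant5$, then the $H$-degree of every subvariety of $X$ of codimension $2$ is divisible by $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
After adding a general form of degree $r$ in $x$ to the coordinate $y$, we may assume that the divisor $y=0$ on $X$ is smooth. The substitution $y=z^r$ then gives a cover $\tau:W\to X$ of degree $r$, where $W\subset\PP^{N+2}$ is a smooth complete intersection of hypersurfaces of degrees $d$ and $kr$. Assertion (iv) follows from the Lefschetz theorem for $W$.

Locally $\tau^{-1}(B)$ is the Cartier divisor $z^r=y$ in $B\times\mathbb A^1$. Hence its multiplicity at a point $w$ is at least $\mult_{\tau(w)}[B]$. The same holds for $D_i$. If one of the degrees $d$ and $kr$ equals $2$, then the other is at least $N$. So (i) and (iii) follow from Theorem~\ref{theorem:multiplicity}(i) and (iii).

For $r=1$, assertion (ii) is Theorem~\ref{theorem:multiplicity}(ii) with $a=1$. For $r\geqslant2$ the class of $\bar Z$ on $V$ is $k$ times the square of the hyperplane class, and we apply Theorem~\ref{theorem:multiplicity}(ii) to $V$ with $a=0$. (If $d=1$, then $\deg\bar Z=k$ and there is nothing to prove.)
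\end{proof}

Put $\nu=\frac1m\mult_C\MM$ and $e=\mult_CZ$. If $\dim C\leqslant N-3$, apply Lemma~\ref{lemma:restriction} and Theorem~\ref{theorem:DP} to a general surface germ through a general point of $C$. This gives
\begin{equation}\label{equation:local}
\frac1\nu+\frac\nu e\leqslant1,\qquad e\geqslant4,
\end{equation}
with strict inequalities in case (A).

\begin{lemma}\label{lemma:center}
The center $C$ is a point or a curve.
\end{lemma}

\begin{proof}
In case (A) we have $\nu>1$, and Lemma~\ref{lemma:bounds}(i) applies. Consider case (B). If $\dim C=N-2$, then $\nu\geqslant1$, so $e\geqslant1$. Now Lemma~\ref{lemma:bounds}(iv) gives $Z=C$, while $B$ is not supported on $C$. If $\dim C\leqslant N-3$, then $\mult_{\varphi(C)}\bar Z\geqslant e\geqslant4>k$, and Lemma~\ref{lemma:bounds}(ii) applies.
\end{proof}

The next lemma follows the method of \cite{Zh20}.

\begin{lemma}\label{lemma:large}
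We have $N\leqslant8$. If $r\geqslant2$, then $N\leqslant7$.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be cut out by two general hyperplanes through $\varphi(p)$. It is smooth of dimension $s=N-2$, and $K_Y=H|_Y$. Put $B_Y=B\cap Y$. By Lemma~\ref{lemma:restriction}, there is a divisor $F$ over $Y$ whose center contains $p$, with $\ord_F(B_Y)\geqslant mA(F)$.

Put $t=1-1/s$ and $c=1+t$. Then $c^2N/(N-1)<4$, because $(2s-1)^2(s+2)<4s^2(s+1)$. Theorem~\ref{theorem:DP} and inversion of adjunction give $m\lct_x(X,B)\geqslant2/\sqrt{\mult_xZ}$ for $x\in B$. So by Lemma~\ref{lemma:bounds}(iii) the pair $(X,\frac cmB)$ is klt outside a subset of dimension at most $2$. By Bertini's theorem, the multiplier ideal $\mathcal J$ of $(Y,\frac cmB_Y)$ defines a finite scheme. As $c<2$, Nadel vanishing gives $H^1(Y,\mathcal J(3H))=0$. Hence
\begin{equation}\label{equation:length}
\mathrm{length}(\OO_Y/\mathcal J)\leqslant h^0(Y,3H).
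\end{equation}

On the other hand, $\ord_F(\mathcal J)>\frac cm\ord_F(B_Y)-A(F)\geqslant tA(F)$, so $\lct_p(Y,\mathcal J)<1/t$. Degenerate $\mathcal J$ at $p$ to a monomial ideal, as in \cite{dFEM04}. The colength is preserved and the threshold does not increase. By Howald's formula for the threshold of a monomial ideal (see \cite[\S9.3.C]{La04}), after reordering the variables there are weights $w_1\geqslant\cdots\geqslant w_s\geqslant0$ with sum $1$ such that every monomial in this ideal has weight greater than $t$.

Consider the exponents $(\alpha_1,\ldots,\alpha_s)$ whose partial sums $\sigma_i=\alpha_1+\cdots+\alpha_i$ satisfy $\sigma_i\leqslant i-1$ for all $i$. Their number is the Catalan number $\frac1{s+1}\binom{2s}{s}$. Put $w_{s+1}=0$. Since $i-1\leqslant ti$, we have
$$
\sum w_i\alpha_i=\sum\sigma_i(w_i-w_{i+1})\leqslant t\sum i(w_i-w_{i+1})=t.
$$
So none of these monomials lies in the ideal, and \eqref{equation:length} gives
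$$
\frac1{s+1}\binom{2s}{s}\leqslant h^0(Y,3H).
$$

The sections of $3H$ on $Y$ are polynomials of weighted degree $3$ in $N$ variables of weight $1$ and one variable of weight $r$. Hence $h^0(Y,3H)\leqslant\binom{N+3}3$. For $N=9$ we would get $429\leqslant220$. When $N$ increases by one, the Catalan number at least doubles and the binomial coefficient does not. Thus $N\leqslant8$. For $N=8$ and $r\geqslant2$ we would get $132\leqslant\binom{10}3+8=128$.
\end{proof}

If $r\geqslant2$, then $d+2k\leqslant N+3$. So Lemma~\ref{lemma:large} gives
\begin{equation}\label{equation:degree}
k\leqslant4,\qquad\delta\leqslant\big\lfloor(N+3)^2/8\big\rfloor\leqslant12\qquad\text{for }r\geqslant2.
\end{equation}
For $r=1$ we have $\delta=2N\leqslant16$.

\begin{lemma}\label{lemma:small}
The inequality $\delta>4(N-2-\dim C)$ holds.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be cut out by $1+\dim C$ general hyperplanes through $\varphi(p)$, and let $\bar Z_Y$ be the intersection of $\bar Z$ with these hyperplanes. Then $Y$ is smooth, and $\bar Z_Y=\frac1{m^2}\varphi_*[B\cap Y]$ has dimension $q=N-3-\dim C$. Let $\pi$ be a general linear projection to $\PP^{q+1}$. The map $g=\pi\circ\varphi|_Y$ is defined near $B\cap Y$ and finite on it. It is smooth at $p$, because the differential of $\varphi|_Y$ has rank at least $q+1$.

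Put $\Delta=\frac14\pi_*\bar Z_Y$, so that $\deg\Delta=\delta/4$. Let $c$ and $j$ be as in Theorem~\ref{theorem:cone}. Lemma~\ref{lemma:restriction} and Theorem~\ref{theorem:projection} give
$$
c\leqslant\lct_{g(p)}(\PP^{q+1},\Delta)\leqslant1,
$$
and $c<1$ in case (A). Hence $j\leqslant\delta/4$.

Suppose that $j=\delta/4$. Then $c=1$, so we are in case (B), and $\Delta$ is a cone with vertex $g(p)$. By the generality of $\pi$ and Lemma~\ref{lemma:hyperplane},
$$
\mult_{\varphi(p)}\bar Z=4\mult_{g(p)}\Delta=\deg\bar Z.
$$
So $\bar Z$ is a cone with vertex $\varphi(p)$, and $\varphi(B)$ lies in the tangent space of $\varphi(X)$ at $\varphi(p)$. This space does not contain $\varphi(X)$, as $2d=\delta\geqslant4$. This contradicts the choice of $D_1$ and $D_2$. Therefore $j<\delta/4$. In particular, $j\leqslant3$.

The divisor $c\Delta$ is the projection of the cycle $T=\frac c4\bar Z_Y$. If $j=3$, then $r=1$ and $N\geqslant7$ by \eqref{equation:degree}. By Lemmas~\ref{lemma:hyperplane} and~\ref{lemma:bounds}(iii), the multiplicities of $T$ are less than $\frac14\cdot\frac76<\frac13$ outside a subset of dimension at most $1-\dim C\leqslant q-3$. This contradicts Proposition~\ref{proposition:generic}.

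So $j\leqslant2$. By Lemmas~\ref{lemma:hyperplane} and~\ref{lemma:bounds}(ii), the multiplicities of $T$ are at most $ck/4$ outside a finite set. We have $ck/4<1$ in both cases (A) and (B). Now Proposition~\ref{proposition:generic} forces $j>q$. Hence $\delta>4j\geqslant4(q+1)$.
\end{proof}

Comparing Lemma~\ref{lemma:small} with the above bounds for $\delta$, we obtain the following.

\begin{corollary}\label{corollary:three}
The center $C$ is a curve, and $(N,k,d,r)$ is one of
$$
(5,2,5,1),\qquad(4,2,4,1),\qquad(4,2,3,2).
$$
\end{corollary}

\section{Exclusion of curves.}\label{section:curves}

We keep the notation of Section~\ref{section:rigidity} and exclude the three cases of Corollary~\ref{corollary:three}. If $N=4$, then we are in case (A), so $e>4$.

Let $\Gamma$ be an irreducible curve on a smooth nonlinear complete intersection $W$. Denote by $\Lambda(W,\Gamma)$ the intersection of the embedded tangent spaces of $W$ at the points of $\Gamma$. The Gauss map of $W$ is finite (see \cite[\S3.4]{La04}), so $\dim\Lambda(W,\Gamma)<\dim W$. Call an irreducible subvariety $S\subset W$ of dimension at least $2$ \emph{heavy} along $\Gamma$ if $2\mult_\Gamma S>\deg S$. Every heavy subvariety lies in $\Lambda(W,\Gamma)$. Indeed, otherwise some hyperplane tangent to $W$ at a point of $\Gamma$ cuts on $S$ a cycle whose multiplicity at this point exceeds its degree.

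\begin{lemma}\label{lemma:line}
If $r=1$ and $C$ is a line, then $e>5$.
\end{lemma}

\begin{proof}
Let $S\subset X$ be cut out by $N-2$ general hyperplanes containing $C$. They give general sections of the globally generated bundle $\mathcal N^*_{C/X}(1)$ of rank $N-1$, which are independent at every point of $C$. So $S$ is a smooth surface, and $C^2=1-N$ on $S$ by adjunction. The fixed part of $\MM|_S$ is $m\gamma C$ with $\gamma\geqslant\nu$. Hence
$$
0\leqslant(H-\gamma C)^2=2N-2\gamma-(N-1)\gamma^2.
$$
For $N\in\{4,5\}$ this gives $\nu<11/8$. If $e\leqslant5$, then $1/\nu+\nu/e>8/11+11/40>1$, contrary to \eqref{equation:local}.
\end{proof}

\begin{lemma}
The case $(N,d)=(5,5)$ is impossible.
\end{lemma}

\begin{proof}
The variety $X$ contains no $\PP^4$, so a threefold in $X\cap\PP^4$ would have degree at most $5$. This is excluded by Lemma~\ref{lemma:bounds}(iv). Thus no component of $Z$ is heavy along $C$, and $e\leqslant5$. By Lemma~\ref{lemma:line}, the curve $C$ is not a line.

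Let $p_1,p_2$ be general points of $C$, and let $L$ be the line through them. Such lines sweep out at least a surface, so $\mult_LZ\leqslant2$ by Lemma~\ref{lemma:bounds}(ii). Let $Y\subset X$ be cut out by two general hyperplanes containing $L$. It is smooth at $p_1$ and $p_2$. The coefficient of $L$ in the one-cycle $Z_Y=\frac1{m^2}[B\cap Y]$ is $\mult_LZ$. Its other coefficients are coefficients of $Z$, by Bertini's theorem. So all of them are at most $2$.

Let $\pi$ be a general projection to $\PP^2$. The divisor $\Delta=\frac14\pi_*Z_Y$ has degree $5/2$ and coefficients at most $1/2$, so its non-klt locus is finite. By Lemma~\ref{lemma:restriction} and Theorem~\ref{theorem:projection}, this locus contains the two points $\pi(p_1)$ and $\pi(p_2)$. But $H^1(\PP^2,\mathcal J(\Delta))=0$ by Nadel vanishing, so it is connected. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:plane}
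If $(N,d)=(4,4)$, then $C$ does not lie in a plane $\Pi\subset X$.
\end{lemma}

\begin{proof}
Suppose that it does. Let $X'\to X$ be the blow up of $\Pi$, with exceptional divisor $G$. The class $h=H-G$ defines a morphism $X'\to\PP^3$ whose general fiber is a plane cubic. We have
$$
H^2h^2=7,\qquad Hh^3=3,\qquad h^4=0,\qquad HGh^2=4.
$$
Let $S\subset X'$ be the preimage of a general line in $\PP^3$. Then $S$ and $\Gamma=S\cap G$ are smooth. The fibers of $G\to\Pi$ are embedded in $\PP^3$ as lines, and these form a family of dimension at most $2$. Our line is not one of them, so $S$ is tangent to no such fiber. Hence $S\to X$ is an immersion. By Bertini's theorem, $\Gamma$ contains $4\deg C$ distinct points that lie over $C^\circ$.

Put $\beta=\frac1m\mult_\Pi\MM$. Then $0\leqslant\beta\leqslant1$ by Lemma~\ref{lemma:bounds}(i). The pull back of $D_i$ to $S$ is $m\beta\Gamma+D_i'$, where $D_1'$ and $D_2'$ have no common components, and
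$$
\frac{D_1'\cdot D_2'}{m^2}=\big((1-\beta)H+\beta h\big)^2h^2=(1-\beta)(7-\beta).
$$
By Lemma~\ref{lemma:restriction}, the pair $(S,\beta\Gamma+\frac1m(D_1'\cap D_2'))$ is not log canonical at any of the above points. Theorem~\ref{theorem:Corti} gives $(1-\beta)(7-\beta)>16(1-\beta)$, which is false.
\end{proof}

\begin{lemma}
The case $(N,d)=(4,4)$ is impossible.
\end{lemma}

\begin{proof}
Since $e>4$ and $\deg Z=8$, some component $S$ of $Z$ is heavy along $C$. It lies in $\Lambda=\Lambda(X,C)$, and it is not a plane by Lemma~\ref{lemma:plane}. So $\Lambda\cong\PP^3$, the surface $S$ is singular along $C$, and its degree $s$ is at least $3$. Hence $\Lambda$ lies in the quadric $Q$ containing $X$, and $X\cap\Lambda$ is a quartic surface. It follows that $s\leqslant4$ and that $S$ is the only heavy component of $Z$. Every secant line of $C$ lies in $S$, because $2\mult_CS>s$. As $S$ is not a plane, the curve $C$ is a line.

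The quadric $Q\subset\PP^6$ contains $\PP^3$, so it is singular. Since $X$ is smooth, $Q$ is a cone over a smooth quadric fourfold $Q'$, with vertex in $\Lambda\setminus X$. The projection $\rho:X\to Q'$ has degree $4$, and $\rho_*S=sP$ for a plane $P\subset Q'$. We have $P^2=1$, and $P$ has non-negative intersection with every surface, because $Q'$ is homogeneous. Let $\alpha$ be the coefficient of $S$ in $Z$. Then $\alpha s\leqslant\rho_*Z\cdot P=4$. As $\mult_CS\leqslant s-1$, we get
$$
e\leqslant\alpha(s-1)+\frac{8-\alpha s}2=4+\frac{\alpha(s-2)}2\leqslant4+\frac{2(s-2)}s\leqslant5.
$$
This contradicts Lemma~\ref{lemma:line}.
\end{proof}

\begin{lemma}
The case $(N,d)=(4,3)$ is impossible.
\end{lemma}

\begin{proof}
Put $\bar C=\psi(C)$. The cycle $\bar Z$ has degree $6$, and its coefficients are at most $2$ by Lemma~\ref{lemma:bounds}(ii). We have $4<e\leqslant\mult_{\bar C}\bar Z\leqslant6$.

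Suppose that $\bar C\subset R$. Then $\Lambda=\Lambda(R,\bar C)$ has dimension at most $2$. For $x\in C$, a hyperplane tangent to $R$ at $\psi(x)$ pulls back to a divisor on $X$ that is singular at $x$. Hence $2\mult_CS\leqslant H^2\cdot S$ for every component $S$ of $Z$ with $\psi(S)\ne\Lambda$. The other components contribute to $H^2\cdot Z$ the coefficient $\alpha$ of $\Lambda$ in $\bar Z$. So $e\leqslant\alpha+(6-\alpha)/2\leqslant4$, a contradiction.

Thus $\bar C\not\subset R$. The components of $\bar Z$ that are heavy along $\bar C$ lie in $V\cap\Lambda(V,\bar C)$. Since $V$ contains no $\PP^3$, the sum of their degrees is at most $3$. Each of them is a plane or a cubic surface that is double along $\bar C$, and in both cases $\mult_{\bar C}S=\frac12\deg S+\frac12$. If there were at most one of them, we would have $\mult_{\bar C}\bar Z\leqslant3+1$. So there are at least two. They are planes, and $\bar C$ is a line.

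Let $\bar S\subset V$ be cut out by two general hyperplanes containing $\bar C$. As in Lemma~\ref{lemma:line}, it is a smooth cubic surface. It is transversal to $R$ away from $\bar C$ by Bertini's theorem, and also at the finitely many points of $\bar C\cap R$, where its tangent plane is a general plane through $\bar C$ tangent to $V$. So $S=\psi^{-1}(\bar S)$ is smooth, $K_S=H|_S$, and $(\psi^*\bar C)^2=-2$ on $S$. Let $m\Phi$ be the fixed part of $\MM|_S$. It is supported on $\psi^{-1}(\bar C)$, the coefficient $\gamma$ of $C$ in $\Phi$ is at least $\nu$, and $(H-\Phi)^2\geqslant0$.

If $\psi^*\bar C=C$, then $6-4\gamma-2\gamma^2\geqslant0$, so $\gamma\leqslant1$. Otherwise $\psi^*\bar C=C+C'$, where $C^2=C'^2=-3$ and $C\cdot C'=2$. Writing $\Phi=\gamma C+\gamma'C'$ and maximizing over $\gamma'$, we get
$$
0\leqslant6-2\gamma-3\gamma^2+2(2\gamma-1)\gamma'-3\gamma'^2\leqslant\frac{19-10\gamma-5\gamma^2}3.
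$$
In both cases $\nu<6/5$. Hence $1/\nu+\nu/e>5/6+1/5>1$, contrary to \eqref{equation:local}.
\end{proof}

This completes the proof of Proposition~\ref{proposition:main}, and with it the proofs of Theorems~\ref{theorem:main}, \ref{theorem:covers} and~\ref{theorem:fibrations}.

\end{document}
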